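\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Excluding a path and a complete multipartite graph:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved that, for fixed $k$ and $d$, graphs with no induced $k$-vertex path and no complete $d$-partite subgraph with parts of size $t$ have chromatic number at most polynomial in $t$. Their proof depends on a theorem about highly connected subgraphs of large chromatic number. We give a short proof from first principles, in which that theorem is replaced by the choice of a minimal set. For $k\ge4$ it gives the bound $t(1+t+\dots+t^{k-3})^{d-1}$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $P_k$ for the $k$-vertex path, and $K_d(t)$ for the complete $d$-partite graph with parts of size $t$. For $Y\subseteq V(G)$ we put $\chi(Y)=\chi(G[Y])$, and $N(v)$ is the set of neighbours of a vertex $v$.

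We give a new proof of the main theorem of Nguyen, Scott and Seymour~\cite[1.5]{NSS}, in the following explicit form. It covers all paths, since $P_k$-free graphs with $k<4$ are $P_4$-free.

\begin{theorem}\label{main}
Let $k\ge4$ and $d,t\ge1$ be integers. If $G$ is $P_k$-free and does not contain $K_d(t)$ as a subgraph, then
\[
\chi(G)\le t\,(1+t+\dots+t^{k-3})^{d-1}.
\]
\end{theorem}

\paragraph{Previous results.}
Gy\'arf\'as~\cite{Gy} bounded the chromatic number when $t=1$, by what is now called the Gy\'arf\'as path argument. His bound was improved by Gravier, Ho\`ang and Maffray~\cite{GHM} and by Oum~\cite{Oum}. For $d=2$, a bound polynomial in $t$ was proved by Bonamy et al.~\cite{Bon}, and extended from paths to all forests by Scott, Seymour and Spirkl~\cite{SSS}. The polynomial bound for all $k$ and $d$ is from~\cite{NSS}. The stronger statement that $\chi$ is at most polynomial in the clique number is known for $P_5$-free graphs~\cite{Ng5}, and is open for longer paths.

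The proof in~\cite{NSS} is the simplest previous proof that we know. It grows an induced path towards a shrinking target of large chromatic number, and each extension of the path uses three ingredients:
\begin{enumerate}
\item[(i)] the theorem of Nguyen~\cite{NgC} that a graph $G$ with $\chi(G)\ge4t$ has a $t$-connected induced subgraph of chromatic number at least $\chi(G)-2t$ (an earlier theorem of Penev, Thomass\'e and Trotignon~\cite{PTT} would also do);
\item[(ii)] an estimate showing that few vertices are adjacent to ``almost all'' of the next target;
\item[(iii)] a two-case modification of the target, to keep it highly connected when the path is attached.
\end{enumerate}
Nguyen and Oum~\cite{NO} recently adapted that proof to obtain Ramsey-type bounds when the multipartite graph is excluded as an induced subgraph. Their argument has the same three ingredients.

\paragraph{What is new.}
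Our proof needs none of (i)--(iii), and it quotes no other result. We give each vertex set a weight: its chromatic number plus a bonus for each of up to $t$ common neighbours. The targets are sets that are heavier than all their proper subsets. This one condition shows both that there is a next target and that the path can reach it. No highly connected subgraph is constructed. The resulting bound is also a little smaller than the one in~\cite{NSS}, but the contribution is the proof.

From~\cite{NSS} we keep the inductions on $d$ and on the length of the path, and the idea of extending the Gy\'arf\'as path by several vertices at once while avoiding a small set. Recolouring one side of a cutset in a critical graph (Step~3 below) and gaining two extra vertices at the end of the path are standard devices.

\section{The proof}

For $Y\subseteq V(G)$, let $C(Y)$ be the set of vertices of $G$ adjacent to every vertex of $Y$. Thus $C(Y)\cap Y=\emptyset$, and $C(A)\supseteq C(Y)$ whenever $A\subseteq Y$. For the two lemmas below, fix integers $s,t\ge1$ and a graph $G$ such that
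\begin{equation}\tag{$*$}
|C(Y)|<t\quad\text{for every $Y\subseteq V(G)$ with $\chi(Y)>s$.}
\end{equation}
For an integer $q\ge0$, define
\[
c(Y)=\min\{|C(Y)|,\,t\},\qquad w_q(Y)=\chi(Y)+q\,c(Y).
\]
Call $Y$ a \emph{$q$-core} if $\chi(Y)>s$ and $w_q(A)<w_q(Y)$ for every proper subset $A$ of $Y$; that is,
\begin{equation}\label{core}
\chi(A)+q\bigl(c(A)-c(Y)\bigr)<\chi(Y)\qquad\text{for all }A\subsetneq Y.
\end{equation}
Since $c(A)\ge c(Y)$, a core $Y$ is \emph{critical}: every proper subset has smaller chromatic number. In particular $G[Y]$ is connected. As $\chi(Y)\ge2$, every vertex of $Y$ has a neighbour in $Y$.

\begin{lemma}\label{exist}
If $Z\subseteq V(G)$ and $\chi(Z)>s+tq$, then there is a $q$-core $Y\subseteq Z$ with $w_q(Y)\ge w_q(Z)$.
\end{lemma}

\begin{proof}
Choose $Y\subseteq Z$ minimal with $w_q(Y)\ge w_q(Z)$. Every proper subset of $Y$ has smaller weight, and $\chi(Y)\ge w_q(Y)-tq\ge\chi(Z)-tq>s$.
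\end{proof}

Say that an induced path $P$ \emph{leads to} a core $Y$ if its last vertex $v$ is adjacent to some but not all vertices of $Y$, and no other vertex of $P$ has a neighbour in $Y$. Those other vertices then lie outside $Y$. If $P$ has at least two vertices, then $v\notin Y$ as well, since its predecessor has no neighbour in $Y$.

\begin{lemma}\label{grow}
Let $p\ge1$ and $q\ge0$ be integers. If $\chi(G)>s(1+t+\dots+t^{p-1})+t^pq$, then some induced path with at least $p$ vertices leads to a $q$-core.
\end{lemma}

\begin{proof}
We use induction on $p$. If $p=1$, Lemma~\ref{exist} gives a $q$-core, and any one of its vertices forms a path leading to it (no vertex is adjacent to itself).

Let $p\ge2$, and put $r=s+tq$; note that $r\ge q+1$. By the induction hypothesis for $p-1$ and $r$, some induced path $P$ with at least $p-1$ vertices leads to an $r$-core $Y$. Let $v$ be the last vertex of $P$, and let $Z=Y\setminus N(v)$, a proper subset of $Y$.

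\medskip\noindent\emph{Step 1: the next core.}
The set $A=Y\cap N(v)$ is a proper subset of $Y$. Since $v\in C(A)\setminus C(Y)$ and $|C(Y)|<t$, we have $c(A)\ge c(Y)+1$. So \eqref{core} gives $\chi(A)+r<\chi(Y)$, and hence
\[
\chi(Z)\ge\chi(Y)-\chi(A)>r=s+tq.
\]
By Lemma~\ref{exist}, there is a $q$-core $Y'\subseteq Z$ with $w_q(Y')\ge w_q(Z)$.

\medskip\noindent\emph{Step 2: the vertices to avoid.}
Let $X=C(Y')\setminus C(Y)$. By $(*)$ we have $|X|=c(Y')-c(Y)$. From $w_q(Z)\le w_q(Y')$ and $c(Z)\ge c(Y)$ we get $\chi(Z)\le\chi(Y')+q|X|$. Therefore
\begin{equation}\label{key}
\chi(Z)+|X|\le\chi(Y')+r|X|<\chi(Y),
\end{equation}
where the last inequality is \eqref{core} for the proper subset $Y'$ of the $r$-core $Y$.

\medskip\noindent\emph{Step 3: extending the path.}
Since $G[Y']$ is connected and $Y'\cap X=\emptyset$, some component of $G[Y\setminus X]$ contains $Y'$; let $W$ be its vertex set. We claim that $v$ has a neighbour in $W$. If not, then $W\subseteq Z$. As $Y$ is critical, we can colour $G[Y\setminus W]$ with $\chi(Y)-1$ colours. By \eqref{key}, at least $\chi(Z)$ of these colours do not appear on $X\cap Y$. All edges between $W$ and $Y\setminus W$ have an end in $X$, so we can use these colours on $W$. This colours $G[Y]$ with $\chi(Y)-1$ colours, a contradiction.

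Thus $G[W\cup\{v\}]$ is connected. In this graph, take a shortest path $Q$ from $v$ to the set of vertices with a neighbour in $Y'$, and let $v'$ be its last vertex. Then $v'\ne v$, because $Y'\subseteq Z$. So $v'\in Y\setminus X$, and hence $v'\notin X\cup C(Y)=C(Y')$. The vertices of $Q-v$ lie in $Y$, while those of $P-v$ lie outside $Y$ and have no neighbour in $Y$. Therefore $P\cup Q$ is an induced path with at least $p$ vertices, and it leads to $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $d$. If $d=1$, then $G$ has fewer than $t$ vertices. Let $d\ge2$, and put $T=1+t+\dots+t^{k-3}$ and $s=tT^{d-2}$. If $|C(Y)|\ge t$, then $G[Y]$ has no $K_{d-1}(t)$ subgraph, so $\chi(Y)\le s$ by induction. Thus $(*)$ holds.

Suppose that $\chi(G)>sT$. By Lemma~\ref{grow} with $p=k-2\ge2$ and $q=0$, an induced path $P$ with at least $k-2$ vertices leads to a core $Y$, and $P$ is disjoint from $Y$. Its last vertex $v$ is adjacent to some but not all vertices of the connected graph $G[Y]$. So $G[Y]$ has an edge $yz$ such that $v$ is adjacent to $y$ and not to $z$. Then $P$ followed by $y,z$ is an induced path with at least $k$ vertices, a contradiction.
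\end{proof}

\section{Brooms}

The proof of Theorem~\ref{main} is now complete. For comparison with~\cite{NSS}, we note that Lemma~\ref{grow} also yields the extension to brooms proved there. The way the star is attached below follows~\cite[3.2]{NSS}. Let $B_{p,m}$ be the \emph{broom} obtained from $P_p$ by adding $m$ leaves adjacent to one end.

\begin{theorem}
Let $p\ge2$ and $m,d,t\ge1$ be integers. If $G$ is $B_{p,m}$-free and does not contain $K_d(t)$ as a subgraph, then $\chi(G)\le(dt)^{2m}(1+t+\dots+t^{p-1})^{d-1}$.
\end{theorem}

\begin{proof}
The case $d=1$ is trivial. For $d\ge2$, put $T=1+t+\dots+t^{p-1}$ and $s=(dt)^{2m}T^{d-2}$. As before, $(*)$ holds by induction on $d$. Suppose that $\chi(G)>sT$. By Lemma~\ref{grow}, an induced path $P$ with at least $p$ vertices leads to a $0$-core $Y$. Let $v\notin Y$ be its last vertex.

Since $\chi(Y)>s$, some $a\in Y$ has at least $s\ge(dt)^{2m}$ neighbours in $Y$. As $G$ has no clique of size $dt$, the Erd\H{o}s--Szekeres bound $R(x,y)\le\binom{x+y-2}{y-1}\le x^y$ on Ramsey numbers gives a stable set $L\subseteq Y\cap N(a)$ of size $2m$. Extend $P$ by a shortest path in $G[Y\cup\{v\}]$, possibly of length zero, from $v$ to the set of vertices with a neighbour in $L\cup\{a\}$. The resulting induced path $P'$ is disjoint from $L\cup\{a\}$, and only its last vertex $u$ has a neighbour there.

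If $u$ has $m$ neighbours in $L$, add them to $P'$. Otherwise let $L'\subseteq L$ consist of $m$ non-neighbours of $u$. Add $a$ and $L'$ to $P'$, and if $u$ is not adjacent to $a$, also add one neighbour of $u$ in $L$. In each case we obtain an induced $B_{p',m}$ with $p'\ge p$. It contains an induced $B_{p,m}$, a contradiction.
\end{proof}

\end{document}
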